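\documentclass[11pt, reqno]{amsart}
\usepackage{amsfonts, amssymb}
\usepackage{hyperref}
\usepackage{parskip}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbf{R}}
\newcommand{\rr}{{\mathbf{R}^2}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Ec}{E_{\mathrm{crit}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\pd}{(\phi^*\nabla)}
\newcommand{\dd}{\partial_x}
\newcommand{\nm}[1]{\lVert #1 \rVert}

\title[Coercivity and the caloric gauge]{Coercivity and the Caloric Gauge Below the Ground State}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
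Smith constructed Tao's caloric gauge for maps on $\rr$ with energy below the
ground state, using heat flow estimates proved by induction on energy.
Here we derive those estimates from one elliptic inequality and Gronwall's lemma,
and we obtain the gauge by solving a linear ODE from infinite heat time.
An appendix treats noncompact targets of bounded geometry, for which the
original statement needs a correction.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

To study a wave map or a Schr\"odinger map through its derivatives, one must
choose a frame along the map. The \emph{caloric gauge} makes this choice by
deforming the map to a point with the harmonic map heat flow and carrying a
fixed frame back by parallel transport. Tao \cite{Tao04, Tao08} introduced it for
hyperbolic targets, and Bejenaru, Ionescu, Kenig, and Tataru \cite{BIKT} used it
for small maps into the sphere. Smith \cite{Sm} extended it to all energies below
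the ground state. Our purpose is to give a short proof of Smith's results.

The heat flow goes back to Eells and Sampson \cite{ES}, and its theory on
surfaces to Struwe \cite{St}. The uniform estimates of \cite{Sm} rest on covariant
Bochner identities of all orders, a small-energy bootstrap, a parabolic Strichartz
estimate, local energy inequalities, an induction on energy, and Struwe's bubbling
theorem. We need none of these. For related threshold results, see Li--Zhao \cite{LZ}
on Landau--Lifshitz flows, Oh--Tataru \cite{OT} on the Yang--Mills heat flow, and
Chung--Han \cite[\S 3]{CH} on the heat flow into $S^2$.

The closest precedent for our method is the work of Lei, Li, and Zhang \cite{LLZ},
who build on an idea of Ding and Lin \cite{DL}. For maps into a compact subset of
an open hemisphere, they prove by concentration compactness that the tension field
is coercive. They deduce a spacetime $L^4$ bound on the gradient and, by Gronwall's
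lemma, an $L^2$ bound on the map. We show that this strategy works for every closed
target up to the ground state, and that it yields all the estimates of \cite{Sm}.

Let $(\cM,h)$ be a Riemannian manifold of dimension $m$. Until
Appendix \ref{S:Noncompact} we take $\cM$ to be closed and, by Nash's theorem,
isometrically embedded in $\R^n$. With repeated Roman indices summed over $1,2$,
the \emph{energy} and \emph{tension field} of a map $u:\rr\to\cM$ are
\[
E(u):=\frac12\int_\rr |\dd u|^2\,dx, \qquad \tau(u):=(u^*\nabla)_j\partial_j u .
\]
The \emph{ground state energy} $\Ec$ is the infimum of $E(u)$ over smooth
nonconstant solutions of $\tau(u)=0$; it is $+\infty$ if none has finite energy.
We call $u$ \emph{classical} if $u-p$ lies in the Schwartz space $\cS$ for some
$p\in\cM$. A \emph{heat flow} is a solution of
\begin{equation}\label{flow}
\partial_s\phi=\tau(\phi),\qquad \phi(0)=\phi_0 .
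\end{equation}
Throughout, $\phi_0$ is classical, $E_0:=E(\phi_0)$, and $v:=\phi-p$.

The argument consists of two inequalities. In \S\ref{S:Local} we show that
$X_k:=\nm{\dd^k v}_{L^2}^2$ satisfies
\begin{equation}\label{key1}
X_k'+X_{k+1}\le C_k\,\nm{\dd v}_{L^4}^4\,X_k \qquad (k\ge 0).
\end{equation}
In \S\ref{S:Coercivity} we show that every classical map with $E(u)\le E<\Ec$ satisfies
\begin{equation}\label{key2}
\nm{\dd u}_{L^4}^4\le C(E)\,\nm{\tau(u)}_{L^2}^2 .
\end{equation}
Since $\nm{\tau(\phi)}_{L^2}^2$ is the rate at which energy is dissipated,
\eqref{key2} makes the coefficient in \eqref{key1} integrable in time.
The proof of \eqref{key2} uses compactness, but normalizing the left side gives an
$H^2_{\mathrm{loc}}$ bound, so no bubbling analysis is required.

The main results, which are those of \cite{Sm}, are as follows.
\begin{itemize}
\item Theorem \ref{Main}: if $E_0<\Ec$, the heat flow is global and its covariant
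derivatives of all orders obey scale-invariant bounds depending only on the energy.
\item Theorem \ref{Static}: each boundary frame determines a unique caloric gauge.
Its components are estimated in Proposition \ref{Components}.
\item Theorem \ref{Dynamic}: the construction depends smoothly on a time parameter.
\end{itemize}
In \cite{Sm} these results are also asserted for noncompact targets of bounded
geometry, by a reduction that requires the flow to remain in a compact set.
Appendix \ref{S:Noncompact} proves them for such flows and shows by example that
this requirement can fail below the stated threshold. It also proves them for all
targets of bounded geometry, with no such requirement, below a corrected threshold.
For hyperbolic space the corrected threshold is still $+\infty$.

\section{Notation and basic estimates}

We write $\nm{\cdot}_q$ for the norm of $L^q(\rr)$ and $\dd^k u$ for the array of
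all spatial derivatives of order $k$. Constants implicit in $\lesssim$ may depend
on $\cM$ and on orders of differentiation; subscripts indicate further dependence.
We use the following Gagliardo--Nirenberg inequalities \cite{Ni} for $u\in\cS$:
\begin{gather}
\nm{u}_4^2\lesssim\nm{u}_2\nm{\dd u}_2,\qquad
\nm{u}_\infty^2\lesssim\nm{u}_2\nm{\dd^2u}_2,\label{GN1}\\
\nm{\dd^au}_{4b/a}\lesssim\nm{u}_\infty^{1-a/b}\nm{\dd^bu}_4^{a/b},\qquad
\nm{\dd^au}_4\lesssim\nm{u}_4^{1-a/b}\nm{\dd^bu}_4^{a/b},\label{GN2}
\end{gather}
where $1\le a\le b$. We also use Hardy's inequality
\begin{equation}\label{Hardy}
\int_0^\infty\Big(\int_s^\infty f(r)\,dr\Big)^2ds\le4\int_0^\infty s^2f(s)^2\,ds .
\end{equation}

Let $\Sigma_k(v)$ denote the sum of all products
$|\dd^{a_1}v|\cdots|\dd^{a_\ell}v|$ with $\ell\ge2$, $a_i\ge1$, and $\sum a_i=k$.
The next lemma is a standard estimate of Moser type.

\begin{lemma}\label{Moser}
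If $v\in\cS$ and $\nm v_\infty\lesssim1$, then
$\nm{\Sigma_{k+1}(v)}_2\lesssim\nm{\dd v}_4\nm{\dd^kv}_4$ for all $k\ge1$.
\end{lemma}

\begin{proof}
Given one of the products, put $b=a_2+\dots+a_\ell$. By H\"older's inequality and the
first part of \eqref{GN2}, its $L^2$ norm is at most
\[
\nm{\dd^{a_1}v}_4\prod_{i\ge2}\nm{\dd^{a_i}v}_{4b/a_i}
\lesssim\nm{\dd^{a_1}v}_4\nm{\dd^bv}_4 .
\]
Since $(a_1-1)+(b-1)=k-1$, the second part of \eqref{GN2}, applied to $\dd v$,
bounds the right side by $\nm{\dd v}_4\nm{\dd^kv}_4$.
\end{proof}

\section{Geometry}\label{S:Geometry}

Fix a smooth compactly supported map $\pi:\R^n\to\R^n$ that agrees near $\cM$ with the
nearest point projection, and set $P=d\pi$. For $y\in\cM$, the matrix $P(y)$ is the
orthogonal projection onto $T_y\cM$. Thus $\pd_j=P(\phi)\partial_j$ on tangent fields.
Differentiating $\partial_j\phi=P(\phi)\partial_j\phi$ gives
\begin{equation}\label{tension}
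\tau(\phi)=P(\phi)\Delta\phi=\Delta v-Q,\qquad
Q=Q(\phi):=\partial_j\big(P(\phi)\big)\,\partial_j\phi ,
\end{equation}
and the chain rule gives
\begin{equation}\label{Qbound}
|\dd^kQ|\lesssim\Sigma_{k+2}(v)\qquad(k\ge0).
\end{equation}

The \emph{energy densities} are
\[
\e_k:=\big|\pd_x^{k-1}\dd\phi\big|^2\qquad(k\ge1).
\]
Here $\e_1=|\dd v|^2$. For $k\ge2$ we are applying $P(\phi)\dd$ repeatedly to
$P(\phi)\dd^2v$, so every resulting term has a factor of order at least two:
\begin{equation}\label{ebound}
\sqrt{\e_k}\lesssim\sum_{\substack{a_1+\dots+a_\ell=k\\ \ell\ge1,\ a_1\ge2,\ a_i\ge1}}
|\dd^{a_1}v|\cdots|\dd^{a_\ell}v|\qquad(k\ge2).
\end{equation}

\section{Local theory and continuation}\label{S:Local}

We recall the standard local theory, with its proof.

\begin{lemma}\label{LWP}
There is a heat flow with data $\phi_0$ and $v\in C^\infty([0,S);\cS)$, where either
$S=\infty$ or $\nm{v(s)}_{H^3}$ is unbounded. It is unique among smooth flows whose
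gradient is bounded on compact time intervals. If $v(0)\in\cS$ depends smoothly on
a parameter $t$, then so does $v$.
\end{lemma}

\begin{proof}
For $k\ge3$, the usual product and composition estimates show that
$v\mapsto Q(p+v)$ is smooth from $H^k$ to $H^{k-1}$ and Lipschitz on bounded sets, with
$\nm{Q}_{H^{k-1}}\le C_k(\nm v_{H^3})\nm v_{H^k}$. The operator
$e^{s\Delta}:H^{k-1}\to H^k$ has norm $O(1+s^{-1/2})$. Picard iteration therefore gives
a maximal $H^3$ solution of $\partial_sv=\Delta v-Q$, which lies in every $H^k$ and is
smooth in $s$ and $t$. Duhamel's formula for the difference of two solutions,
estimated in the same way in $C^1_x$, gives uniqueness.

While $\phi$ is near $\cM$, the vector $w=\phi-\pi(\phi)$ is normal to $\cM$ at
$\pi(\phi)$, whereas $(\partial_s-\Delta)w=P(\phi)Q$ is tangent there. Hence $\nm w_2$
is nonincreasing, so $w=0$ and $\phi$ takes values in $\cM$.

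Finally, each $\partial_t^lv$, $l\ge0$, solves a linear equation
$\partial_sz=\Delta z+B_j\partial_jz+Bz+f$. The coefficients have bounded derivatives
on compact time intervals, and $f$ is Schwartz by induction on $l$
(with $f=0$ when $l=0$). Conjugation by
$\langle x\rangle^N\langle\epsilon x\rangle^{-N}$ preserves this form, uniformly in
$0<\epsilon<1$. Energy estimates thus bound $\langle x\rangle^N\partial_t^lv$ in every $H^k$.
\end{proof}

\subsection{A controlling quantity}

As in \cite{St, Sm}, the flow is controlled by the time integral of
$g(s):=\nm{\dd v(s)}_4^4$. Recall that $X_k=\nm{\dd^kv}_2^2$.

\begin{proposition}\label{Control}
If $\int_0^Sg\,ds\le\Lambda$, then for all $0\le j\le k$,
\begin{equation}\label{weighted}
\sup_{0<s<S}s^{k-j}X_k(s)+\int_0^Ss^{k-j}X_{k+1}(s)\,ds\lesssim_\Lambda X_j(0).
\end{equation}
\end{proposition}

\begin{proof}
Differentiate $\partial_sv=\Delta v-Q$ and pair with $\dd^kv$. For $k\ge1$, an
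integration by parts, \eqref{Qbound}, and Lemma \ref{Moser} give
\[
X_k'+2X_{k+1}\le2\nm{\dd^{k+1}v}_2\nm{\dd^{k-1}Q}_2
\lesssim\nm{\dd^{k+1}v}_2\nm{\dd v}_4\nm{\dd^kv}_4 .
\]
The final bound also holds for $k=0$, by H\"older's inequality applied to
$\int|v||\dd v|^2$. By \eqref{GN1} it is $O(X_{k+1}^{3/4}(gX_k)^{1/4})$, and Young's
inequality yields \eqref{key1}.

Now put $c_i(s)=(s/2)^i/i!$ and
\[
Z=\sum_{i=0}^{k-j}c_iX_{j+i},\qquad W=\sum_{i=0}^{k-j}c_iX_{j+i+1}.
\]
Since $c_i'=\frac12c_{i-1}$, inequality \eqref{key1} gives $Z'+\frac12W\le CgZ$.
By Gronwall's lemma, $Z(s)+\frac12\int_0^sW\le e^{C\Lambda}Z(0)=e^{C\Lambda}X_j(0)$.
\end{proof}

\section{Coercivity below the ground state}\label{S:Coercivity}

\begin{proposition}\label{Coercivity}
For each $E<\Ec$ there is a constant $C(E)$ such that \eqref{key2} holds for all
classical maps $u$ with $E(u)\le E$.
\end{proposition}

\begin{proof}
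Dilation preserves the energy and multiplies both sides of \eqref{key2} by the same
factor. If the claim fails, there are therefore classical maps $u_\nu$ with
\[
E(u_\nu)\le E,\qquad\nm{\dd u_\nu}_4=1,\qquad\nm{\tau(u_\nu)}_2\to0 .
\]
By \eqref{tension},
$\nm{\dd^2u_\nu}_2=\nm{\Delta u_\nu}_2\lesssim\nm{\tau(u_\nu)}_2+\nm{\dd u_\nu}_4^2$,
so $\dd u_\nu$ is bounded in $H^1(\rr)$. As in Lions' nonvanishing lemma \cite{Li},
tile the plane by unit squares $T$ and apply Sobolev's inequality on each:
\[
1=\sum_T\nm{\dd u_\nu}_{L^4(T)}^4
\lesssim\sup_T\nm{\dd u_\nu}_{L^4(T)}^2\,\nm{\dd u_\nu}_{H^1(\rr)}^2 .
\]
After translating, we may assume that $\nm{\dd u_\nu}_{L^4([0,1]^2)}\ge c>0$.

A subsequence converges weakly in $H^2_{\mathrm{loc}}$. By Rellich's theorem it also
converges in $W^{1,4}_{\mathrm{loc}}$ and locally uniformly. The limit $u:\rr\to\cM$ is
thus nonconstant, has $E(u)\le E$, and solves $\Delta u=Q(u)$. Since
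$\dd u\in L^q_{\mathrm{loc}}$ for every finite $q$, interior elliptic regularity gives
$u\in W^{2,q}_{\mathrm{loc}}$ and then $u\in C^\infty$. This contradicts $E<\Ec$.
\end{proof}

We can now prove the main theorem. The statement in \cite{Sm} follows by taking $E=E_0$.

\begin{thm}\label{Main}
Let $\phi_0$ be classical, with $E_0\le E<\Ec$. Then the heat flow of
Lemma \ref{LWP} is global, and for every $k\ge1$,
\begin{align}
\int_0^\infty s^{k-1}\nm{\e_{k+1}(s)}_1\,ds&\lesssim_EE_0,\label{e1}\\
\sup_{s>0}s^{k-1}\nm{\e_k(s)}_1&\lesssim_EE_0,\label{e2}\\
\sup_{s>0}s^k\nm{\e_k(s)}_\infty&\lesssim_EE_0,\label{e3}\\
\int_0^\infty s^{k-1}\nm{\e_k(s)}_\infty\,ds&\lesssim_EE_0.\label{e4}
\end{align}
\end{thm}

\begin{proof}
Integration by parts gives $\frac{d}{ds}E(\phi)=-\nm{\tau(\phi)}_2^2$. Hence
$E(\phi(s))\le E$, and Proposition \ref{Coercivity} gives
\[
\int_0^Sg\,ds\le C(E)\int_0^S\nm{\tau(\phi)}_2^2\,ds\le C(E)E .
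\]
So \eqref{weighted} holds. Its cases $j=k\le3$ bound $\nm v_{H^3}$, whence $S=\infty$.

The case $j=1$ of \eqref{weighted} is \eqref{e1} and \eqref{e2} with each $\e_a$ replaced
by $|\dd^av|^2$. By \eqref{GN1},
\[
s^k\nm{\dd^kv}_\infty^2\lesssim s^{k-1}X_k+s^{k+1}X_{k+2}.
\]
The right side is $O_E(E_0)$ for $k\ge1$, and its integral against $ds/s$ is $O_E(E_0)$
for $k\ge2$. With the same replacement, this proves \eqref{e3} for $k\ge1$ and \eqref{e4}
for $k\ge2$.

To return to $\e_k$, insert $|\dd^av|\lesssim_Es^{-a/2}$ in all factors of \eqref{ebound}
but the first:
\[
\e_k\lesssim_E\sum_{a=2}^ks^{a-k}|\dd^av|^2\qquad(k\ge2).
\]
As $\e_1=|\dd v|^2$, everything is now proved except \eqref{e4} for $k=1$.

That case follows from the case $k=3$. The connection is torsion-free, so
\[
|\pd_s\dd\phi|=|\pd_x\tau(\phi)|\le\sqrt{2\e_3}.
\]
It is also metric, and $\e_1\to0$ as $s\to\infty$ by \eqref{e3}. Therefore
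\[
\nm{\e_1(s)}_\infty^{1/2}\le\int_s^\infty\nm{2\e_3(r)}_\infty^{1/2}\,dr ,
\]
and \eqref{Hardy} gives
$\int_0^\infty\nm{\e_1}_\infty\,ds\le8\int_0^\infty s^2\nm{\e_3}_\infty\,ds\lesssim_EE_0$.
\end{proof}

\begin{corollary}\label{Decay}
Under the same hypotheses, for all $k\ge0$,
\begin{equation}\label{decay}
\nm{\dd^kv}_2\lesssim(1+s)^{-k/2},\qquad
\nm{\dd^kv}_\infty\lesssim(1+s)^{-(k+1)/2},
\end{equation}
with constants depending on $E$ and $\nm{v(0)}_{H^{k+2}}$. In particular, $\phi-p$ and
all its derivatives in $(s,x)$ tend uniformly to zero as $s\to\infty$.
\end{corollary}

\begin{proof}
Take $j=0$ and $j=k$ in \eqref{weighted}, and then apply \eqref{GN1}.
Derivatives in $s$ are handled by the equation.
\end{proof}

\section{The caloric gauge}

\subsection{The static caloric gauge}

A \emph{frame} along $\phi$ is a smooth family of linear isometries
$e(s,x):\R^m\to T_{\phi(s,x)}\cM$, which we regard as $n\times m$ matrices.
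For any of the variables $\alpha$, set
\[
\psi_\alpha=e^\top\partial_\alpha\phi,\qquad A_\alpha=e^\top\partial_\alpha e,\qquad
D_\alpha=\partial_\alpha+A_\alpha .
\]
Thus $D$ is the connection $\phi^*\nabla$ written in the frame. Its curvature is
\[
F_{\alpha\beta}=[D_\alpha,D_\beta]=e^\top\mathcal R(\partial_\alpha\phi,\partial_\beta\phi)\,e ,
\]
where $\mathcal R$ is the curvature tensor of $\cM$.

\begin{definition}
Let $e_\infty:\R^m\to T_p\cM$ be an isometry. A frame $e$ is a \emph{caloric gauge} with
\emph{boundary frame} $e_\infty$ if $A_s=0$ and $e(s,x)\to e_\infty$ as $s\to\infty$ for
every $x$.
\end{definition}

\begin{thm}\label{Static}
If $E_0<\Ec$, then each boundary frame $e_\infty$ determines a unique caloric gauge.
Moreover $e(s)\to e_\infty$ in every $C^k_x$ norm, and $\psi_x,\psi_s$ are Schwartz
for each $s$.
\end{thm}

\begin{proof}
Write $P=P(\phi)$. We use Kato's form \cite{Ka} of parallel transport, generated by the
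skew-symmetric matrix $\Omega=[\partial_sP,P]$. Differentiating $P^2=P$ shows that
$[\Omega,P]=\partial_sP$ and $P\Omega P=0$. Since $\partial_s\phi=P\Delta v$,
\eqref{decay} gives
\begin{equation}\label{Omega}
\nm{\Omega(s)}_{C^k_x}\lesssim_{\phi_0}(1+s)^{-3/2}\qquad(k\ge0).
\end{equation}
This is integrable, so the iteration series for
\[
U(s)=\mathrm{Id}-\int_s^\infty\Omega(r)U(r)\,dr
\]
converges in every $C^k_x$, uniformly in $s\ge0$: its $i$th term is $O(C_k^i/i!)$.
The sum is smooth, solves $\partial_sU=\Omega U$, and tends to $\mathrm{Id}$ in every $C^k_x$.

Both $U^\top U$ and $U^\top PU$ have zero $s$-derivative, so they equal $\mathrm{Id}$ and
$P(p)$ respectively. Hence $e:=Ue_\infty$ is a frame along $\phi$, and
$A_s=e^\top P\Omega Pe=0$. By continuity it has the orientation of $e_\infty$. The fields
$\psi_\alpha$ are Schwartz because $e$ has bounded derivatives. Finally, the difference of
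two caloric gauges with the same boundary frame is parallel in $s$. Its length is
therefore constant in $s$, and so it is zero.
\end{proof}

From $A_s=0$, $\psi_s=D_j\psi_j$, and $D_\alpha\psi_\beta=D_\beta\psi_\alpha$ we get the
equations of motion
\begin{equation}\label{motion}
\partial_sA_\alpha=F_{s\alpha},\qquad
\partial_s\psi_\alpha=D_\alpha\psi_s=D_jD_j\psi_\alpha+F_{\alpha j}\psi_j .
\end{equation}

\begin{proposition}\label{Components}
Let $E_0\le E<\Ec$, $k\ge0$, $q\in\{2,\infty\}$, and $\gamma=\frac{k+1}2-\frac1q$.
In the caloric gauge,
\begin{equation}\label{Abounds}
\sup_{s>0}s^\gamma\nm{\dd^kA_x}_q\lesssim_E1,\qquad
\int_0^\infty s^{\gamma-1}\nm{\dd^kA_x}_q\,ds\lesssim_E1,
\end{equation}
the latter provided $\gamma>0$. Also, the left sides of \eqref{e1}--\eqref{e4} remain
$O_E(1)$ when each $\e_a$ is replaced by $|\dd^{a-1}\psi_x|^2$.
\end{proposition}

\begin{proof}
Let $G=F_{sx}$. Since $A_x\to0$ in every $C^k_x$, we have $A_x(s)=-\int_s^\infty G$.
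By Fubini's theorem, \eqref{Abounds} follows once we show that
\begin{equation}\label{Gbound}
\int_0^\infty s^\gamma\nm{\dd^kG}_q\,ds\lesssim_E1 .
\end{equation}
The Leibniz rule bounds $|D_x^kG|$ by a sum of terms $(\e_{a_1}\cdots\e_{a_\ell})^{1/2}$
with $\ell\ge2$, $a_1\ge2$, and $\sum a_i=k+3$. Apply \eqref{e3} to all factors after the
second. Then $s^\gamma\nm{D_x^kG}_q$ is bounded by a sum of products
\[
\Big(s^{\frac{a-1}2-\frac1q}\nm{\sqrt{\e_a}}_q\Big)
\Big(s^{\frac{b-1}2}\nm{\sqrt{\e_b}}_\infty\Big),\qquad a\ge2,\ b\ge1 .
\]
Both factors lie in $L^2(ds)$ by \eqref{e1} and \eqref{e4}. This proves \eqref{Gbound} with
$D_x$ in place of $\dd$. By induction, we may assume that
$|\dd^iA_x|\lesssim_Es^{-(i+1)/2}$ for $i<k$. Expanding $\dd=D_x-[A_x,\cdot\,]$ then gives
$|\dd^kG|\lesssim_E\sum_{c\le k}s^{(c-k)/2}|D_x^cG|$, and \eqref{Gbound} follows.

In the same way, $|\dd^{k-1}\psi_x|^2\lesssim_E\sum_{a\le k}s^{a-k}\e_a$. This gives the last
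assertion, except for those terms in the analogue of \eqref{e1} in which $\psi_x$ is
undifferentiated. Each such term contains a factor $\dd^iA_x$. Placing that factor in
$L^2$ and the rest in $L^\infty$ bounds its contribution by
$\int_0^\infty\nm{\e_1}_\infty\,ds$.
\end{proof}

\subsection{The dynamic caloric gauge}

We understand a smooth family of classical maps to be smooth in the topology of $\cS$.

\begin{thm}\label{Dynamic}
Let $I$ be an interval, let $t\mapsto\phi_0(t)-p$ be smooth from $I$ to $\cS$, and suppose
that $E(\phi_0(t))<\Ec$ for all $t$. Then the heat flows $\phi$ and their caloric gauges $e$
with a fixed boundary frame $e_\infty$ are smooth in $(s,x,t)$. They converge to $p$ and
$e_\infty$ in $C^\infty_{\mathrm{loc}}(\rr\times I)$ as $s\to\infty$. All derivatives of
$\phi$ are Schwartz in $x$, and \eqref{motion} holds with $\alpha=t$.
\end{thm}

\begin{proof}
We may take $I$ compact. By Lemma \ref{LWP} and Theorem \ref{Main}, $v$ is a smooth
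$\cS$-valued function of $(s,t)$. It suffices to show that every $\partial_t^lv$ obeys
\eqref{decay}, uniformly in $t$. Indeed, \eqref{Omega} then holds in $C^k_{x,t}$, and the
series for $U$ converges in that space.

We induct on $l$, the case $l=0$ being Corollary \ref{Decay}. Put $\sigma=1+s$ and
$Y_k=\nm{\dd^k\partial_t^lv}_2^2$. Each term of $\dd^k\partial_t^lQ$ is a bounded function
times at least two factors $\dd^{a_i}\partial_t^{l_i}v$, where $\sum a_i=k+2$,
$a_i\le k+1$, and $\sum l_i=l$. Place a factor with largest $l_i$ in $L^2$ and the others
in $L^\infty$. The inductive hypothesis gives
\[
\nm{\dd^k\partial_t^lQ}_2\lesssim\sigma^{-(k+3)/2}
\Big(1+\sum_{a\le k+1}(\sigma^aY_a)^{1/2}\Big).
\]
Insert this in $Y_k'+2Y_{k+1}\le2Y_k^{1/2}\nm{\dd^k\partial_t^lQ}_2$ and absorb the term
$a=k+1$ by Young's inequality:
\[
\sigma^k(Y_k'+Y_{k+1})\le C\sigma^{-3/2}\Big(1+\sum_{a\le k}\sigma^aY_a\Big).
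\]
Hence $Z=\sum_{k\le N}\sigma^kY_k/k!$ satisfies $Z'\le C_N\sigma^{-3/2}(1+Z)$, and so is
bounded for each $N$. This is the first bound in \eqref{decay}, and \eqref{GN1} gives the second.
\end{proof}

\appendix

\section{Heat flow into noncompact manifolds}\label{S:Noncompact}

Now let $\cM$ have \emph{bounded geometry}: its injectivity radius has a positive lower
bound, and $\mathcal R$ and each of its covariant derivatives are bounded. Every compact set
has a neighborhood that embeds isometrically in a closed manifold. A map is classical if its
image is relatively compact and it is classical in such a closed manifold. We consider flows
whose image is relatively compact on compact time intervals, so that Lemma \ref{LWP} gives
local existence and uniqueness.

For compact $\cK\subset\cM$, let $\Ec(\cK)$ be the infimum of the energies of nonconstant
harmonic maps from $\rr$ to $\cM$ with image in $\cK$.

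\begin{proposition}\label{Confined}
For flows that remain in $\cK$ throughout their maximal interval of existence, the results of
\S\S\ref{S:Coercivity}--6 hold with $\Ec(\cK)$ in place of $\Ec$ and with constants
depending on $\cK$.
\end{proposition}

\begin{proof}
Work in a closed manifold containing a neighborhood of $\cK$. We need
Proposition \ref{Coercivity} only for maps into $\cK$, and the limit in its proof then also
takes values in $\cK$.
\end{proof}

In \cite[Appendix A]{Sm} the threshold is defined by taking the supremum of
$\Ec(\widetilde\cK)$ over closed extensions $\widetilde\cK$ of a compact set, and letting that
set exhaust $\cM$. This number is at most $\Ec(\cK)$ for every $\cK$. Thus
Proposition \ref{Confined} contains everything that the reduction there provides.

To obtain an unconditional result, we must allow for the geometry at infinity. By the
Cheeger--Gromov theorem (see \cite{Ha}), every sequence $(\cM,y_\nu)$ has a subsequence with
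a complete smooth pointed limit $\cM'$. This means that an exhausting sequence of domains in
$\cM'$ embeds in $\cM$, with images containing arbitrarily large balls about $y_\nu$, and that
the pulled-back metrics converge in $C^\infty_{\mathrm{loc}}$. Define
\[
E_*:=\inf_{\cM'}\Ec(\cM'),
\]
where $\cM'$ ranges over all these limits, including $\cM$ itself.

If the isometry group of $\cM$ acts cocompactly, every limit is $\cM$, and $E_*=\Ec$. If $\cM$
has nonpositive curvature, so does every limit, and $E_*=\infty$. Indeed, for a finite-energy
harmonic map into such a limit, Bochner's formula makes $|\dd u|$ a subharmonic function in
$L^2(\rr)$, which must vanish.

\begin{thm}\label{Bounded}
For every $\cM$ of bounded geometry, Theorems \ref{Main}, \ref{Static}, and \ref{Dynamic} and
Proposition \ref{Components} hold with $E_*$ in place of $\Ec$. The constants in the estimates
depend only on $\cM$, $E$, and $k$.
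\end{thm}

\begin{proof}
\emph{A substitute for the embedding.} Choose $\rho>0$ so that the metric is uniformly
controlled, with all derivatives, in normal coordinates on balls of radius $4\rho$. By volume
comparison, a maximal $\rho$-separated set splits into finitely many $8\rho$-separated classes.
For each class, add up the normal coordinate maps centered at its points, cut off between
radii $2\rho$ and $3\rho$. Collect these sums in one map $\Phi_0$, and let
$\Phi=(\Phi_0,|\Phi_0|^2)$. Then $\Phi$ and each of its covariant derivatives are bounded, and
near any point $m$ of its components form one of our coordinate systems.

Set $v=\Phi(\phi)-\Phi(p)$. Then $v$ is bounded, $|\dd v|^2$ is comparable to $\e_1$, and
\[
d\Phi(\tau(\phi))=\Delta v-Q,\qquad Q=(\nabla d\Phi)(\partial_j\phi,\partial_j\phi).
\]
The chain rule in these coordinates gives \eqref{Qbound}, as well as
$\sqrt{\e_k}\lesssim|\dd^kv|+\Sigma_k(v)$. The latter implies \eqref{ebound}, because
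\[
|\dd v|^2\lesssim2|\dd(\Phi_0(\phi))|^2
=\Delta|\Phi_0(\phi)|^2-2\Phi_0(\phi)\cdot\Delta(\Phi_0(\phi))\lesssim|\dd^2v| .
\]
These are the only properties of the embedding used in Proposition \ref{Control} and in
deducing \eqref{e1}--\eqref{e4} and \eqref{decay} from it.

\emph{Coercivity.} Let $E<E_*$ and take $u_\nu$ as in Proposition \ref{Coercivity}. The same
argument bounds $\dd(\Phi(u_\nu))$ in $H^1$ and, after translation, bounds
$\nm{\dd u_\nu}_{L^4([0,1]^2)}$ from below. Morrey's inequality gives
$\operatorname{dist}(u_\nu(x),u_\nu(y))\lesssim|x-y|^{1/2}$. Pass to a limit $\cM'$ of
$(\cM,u_\nu(0))$. On each disc, the $u_\nu$ eventually become maps into a fixed compact subset
of $\cM'$, equicontinuous and bounded in $H^2$ in local coordinates. As before, a subsequence
converges to a nonconstant harmonic map $\rr\to\cM'$ of energy at most $E$. This is a
contradiction, so \eqref{key2} holds.

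\emph{Confinement.} We now have \eqref{weighted} and \eqref{decay} on the maximal interval
$[0,S)$. Since $|\partial_s\phi|\lesssim|\dd^2v|$, it follows that
$\int_0^S\nm{\partial_s\phi}_\infty\,ds\le L$, where $L$ depends only on $E$ and
$\nm{v(0)}_{H^4}$. So the flow stays in a compact set $\cK$, which can be chosen locally
uniformly in $t$. As $E_*\le\Ec(\cK)$, Proposition \ref{Confined} gives global existence and the
caloric gauges. The first two steps give \eqref{e1}--\eqref{e4} with constants independent of
$\cK$, and the proof of Proposition \ref{Components} uses only these bounds and bounded geometry.
\end{proof}

We close by showing that $E_*$ cannot be replaced by $\Ec$, whether $\Ec$ is defined as in \S1
or as in \cite[Appendix A]{Sm}.

\begin{example}
Give $\cM=\R\times S^2$ the metric $h=dr^2+f(r)^2g_{S^2}$ with $f=2+\tanh r$. This has bounded
geometry. A primitive $\kappa(r)$ of $f$ has bounded gradient and Hessian $f'h>0$. If $u$ is
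harmonic with finite energy, test $\Delta(\kappa(u))=f'|\dd u|^2$ against cutoffs $\chi(x/R)$.
The left side is $O(\nm{\dd u}_{L^2(|x|>R)})$, so $u$ is constant. Thus $\Ec=\infty$ in the
sense of \S1.

The threshold of \cite[Appendix A]{Sm} is infinite too. Given a compact slab, modify $f$ outside
it, keeping $f'>0$, so that $f$ has slope one near a zero on the left and for large $r$. This
gives a metric on $\R^3$ that is Euclidean outside a compact set and still carries a strictly
convex function. Form a torus by identifying opposite faces of a cube of large side $R$.
By \cite{SU}, a nonconstant finite-energy harmonic map from $\rr$ to this torus extends to a
branched minimal sphere. Convexity forces this sphere to meet a face. The monotonicity formula
in a flat ball of radius $R/4$ then bounds its area, which equals its energy, below by
$\pi R^2/16$.

Now take classical data whose projection to $S^2$ has degree one. Suppose that the flow were
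global and that the left sides of \eqref{e2} and \eqref{e4} were finite for $k=1$. Then
$\int_0^\infty g\,ds<\infty$. Proposition \ref{Control}, applied to $\Phi(\phi)-\Phi(p)$, would
confine the flow to a compact set as above. By Proposition \ref{Confined}, $\phi(s)$ would
converge uniformly to $p$. This is impossible, since the degree is preserved.
\end{example}

\end{document}
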